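\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}[Le]{Proposition}
\newtheorem{Co}[Le]{Corollary}
\newtheorem{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\theoremstyle{remark}
\newtheorem{Ex}[Le]{Example}
\newtheorem{Rem}[Le]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\ad}{ad}
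\DeclareMathOperator{\re}{Re}

\begin{document}

\setlength{\parindent}{0pt} \setlength{\parskip}{1ex}

\title{Group actions preserving cosymplectic $G_2$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $G_2$-structure which is invariant under a compact connected Lie group can be deformed, through invariant $G_2$-structures, into a cosymplectic one. This holds in every cohomogeneity, with exactly two exceptions: the adjoint actions of $SU(3)$ on $S^7$ and $\RP^7$. For an arbitrary compact group we determine the cohomology classes of the invariant cosymplectic $G_2$-structures. The only obstructions come from single orbits.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which actions of compact Lie groups on seven-manifolds preserve a cosymplectic (or coclosed) $G_2$-structure, that is, a $G_2$-structure $\omega$ with $d{\ast\omega}=0$. We make no assumption on the cohomogeneity or on the orbit types.

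Reidegeld \cite[Theorem 1]{Reid} classified, up to coverings, the transitive actions of compact connected groups which preserve a $G_2$-structure. By going through his list, he showed that each of them preserves a cosymplectic one. L\^e and Munir \cite{LeMunir} gave a classification which includes disconnected isotropy groups. In cohomogeneity one, Cleyton and Swann \cite{Cley} treated the simple groups, and Alonso \cite{Alonso} studied two actions of $SU(2)^2$ under the assumption that the principal orbits are half-flat. For the trivial group, Crowley and Nordstr\"om \cite[Theorem 1.8]{CN} proved that cosymplectic $G_2$-structures satisfy the $h$-principle; see also Mayther \cite{May}.

The question matters for special holonomy, because cosymplectic $G_2$-structures are the initial data for Hitchin's construction \cite{Hitchin} of parallel $\mathrm{Spin}(7)$-structures. Symmetries of the initial data become symmetries of the eight-manifold.

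Two $G$-invariant $G_2$-structures on $M$ are called \textit{$G$-homotopic} if a smooth path of $G$-invariant $G_2$-structures joins them. Given an invariant $G_2$-structure $\omega$, we attach a subset $C(O)$ of the real cohomology group $H^4(O)$ to each orbit $O=G\cdot p$. Consider all $\omega'_p$ which can be joined to $\omega_p$ by a path of $G_p$-invariant $G_2$-structures on the vector space $T_pM$. The restriction of $\ast\omega'_p$ to $T_pO$ defines an invariant four-form on $O$. We let $C(O)$ consist of the classes of those forms of this kind which are closed. Computing $C(O)$ is a finite-dimensional problem. Our result is the following.

\begin{Thm}\label{Main}
Let a compact Lie group $G$ act smoothly and effectively on a connected seven-manifold $M$ without boundary, which need not be compact.
\begin{enumerate}
\item\label{SpinPart} $M$ admits a $G$-invariant $G_2$-structure if and only if it has a $G$-equivariant spin structure such that every isotropy group $G_p$ fixes a nonzero spinor at $p$.

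\item\label{ConnPart} Let $G$ be connected. Then every $G$-invariant $G_2$-structure is $G$-homotopic to a cosymplectic one, unless $G=PSU(3)$ and $M$ is equivariantly diffeomorphic to the unit sphere $S^7$ or the projective space $\RP^7$ of the adjoint representation. These two actions preserve a $G_2$-structure, but no cosymplectic one.

\item\label{ClassPart} Let $G$ be arbitrary, let $\omega$ be a $G$-invariant $G_2$-structure, and let $a\in H^4(M)^G$. There is a cosymplectic $\omega'$ which is $G$-homotopic to $\omega$ and satisfies $[\ast\omega']=a$ if and only if $a|_O\in C(O)$ for every orbit $O$.

\item\label{TablePart} Let $G$ be connected and not transitive. Then $C(O)=H^4(O)$ for all orbits except those in the following table.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|p{4.2cm}|p{4.5cm}|}
\hline
$\dim O$ & Condition & $C(O)$\\
\hline\hline
$4$ & $O$ is orientable and has no nonzero invariant one-form & the component of $[\ast\omega|_O]$ in $H^4(O)\setminus\{0\}$\\
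\hline
$5$ & $O$ is orientable and all its invariant one-forms are closed & the component of $[\ast\omega|_O]$ in $H^4(O)\setminus\{0\}$\\
\hline
$6$ & $G=T^6$ & $\{b^2: b\in H^2(O),\ b^3\neq0\}$\\
\hline
\end{tabular}
\end{center}

\item\label{DiscPart} If the cohomogeneity is $0$ or at least $4$, every $G$-invariant $G_2$-structure is $G$-homotopic to a cosymplectic one, even if $G$ is disconnected. In each of the cohomogeneities $1$, $2$, and $3$ there is an action of a disconnected group on a closed manifold which preserves a $G_2$-structure, but no cosymplectic one.
\end{enumerate}
\end{Thm}

Part (\ref{SpinPart}) is the equivariant form of Gray's criterion \cite{Gray}. For transitive actions it reduces to the condition on the isotropy group from which the tables of \cite{Reid} are derived. The main statements are (\ref{ConnPart}) and (\ref{ClassPart}). They contain both Reidegeld's existence theorem and the existence statement of \cite{CN}, and our proof uses neither. In particular we treat the transitive case without a classification, as suggested in the last remark of \cite{Reid}. The two exceptional actions belong to the class studied in \cite{Cley}; what is new is that there are no others.

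The proof has three steps, which follow two preparatory sections. In Section \ref{AdaptSec} we show that it suffices to solve the equation along the orbits. This is done by Gromov's method of convex integration \cite{Gromov}, which was applied to closed stable forms in \cite{May}. We use an explicit corrugation of the kind introduced by Kuiper \cite{Kuiper}, since it is automatically invariant. In Section \ref{OrbitSec} we prove that solutions on the single orbits can always be fitted together. The induction over orbit types used there is familiar from equivariant $h$-principles, see Bierstone \cite{Bier}. In Sections \ref{ConnSec} and \ref{ExSec} we compute $C(O)$ for connected groups and find a suitable class $a$.

\section{Linear algebra of $G_2$}

We recall some standard facts, for which we refer to \cite{Br,FKMS,HL}. Let $V$ be an oriented seven-dimensional vector space. A $G_2$-structure on $V$ and its Hodge dual are given in a suitable oriented basis by
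\begin{align*}
\omega&=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\\
\psi=\ast\omega&=e^{4567}+e^{2367}+e^{2345}+e^{1357}-e^{1346}-e^{1256}-e^{1247}.
\end{align*}
We call such four-forms \textit{positive} and denote the set of all of them by $\cP$. The convention of \cite{Reid} gives $\ast\omega$ the opposite sign, which does not affect closedness.

\begin{enumerate}
\item[(F1)] $\cP$ is an open $GL(V)$-orbit. A form $\psi\in\cP$ determines a scalar product and, together with the orientation, the three-form $\omega$. By homogeneity there is a constant $\varepsilon>0$ such that $\psi+\eta\in\cP$ whenever $\psi\in\cP$ and $|\eta|_\psi<\varepsilon$.

\item[(F2)] A unit covector $\xi$ has stabilizer $SU(3)$ in $G_2$, and
\[
\psi=\tfrac12\kappa^2+\xi\wedge\re\Omega ,
\]
where $\kappa$ and $\Omega$ are the K\"ahler form and the complex volume form of an $SU(3)$-structure on $\ker\xi$. In particular $\psi$ is nonzero on every five-dimensional subspace.

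\item[(F3)] A four-dimensional subspace $W$ is \textit{coassociative} if $\psi|_W$ has norm one. We then orient $W$ by $\psi$, and $X\mapsto(X\hook\omega)|_W$ identifies $W^\perp$ with $\Lambda^2_+W$. The subgroup of $G_2$ which fixes two independent vectors is $SU(2)$. It acts freely on the unit sphere of a coassociative $W$ and trivially on $W^\perp$. Thus only the identity fixes a four-dimensional subspace pointwise. An involution in $G_2$ has a three-dimensional fixed space.

\item[(F4)] Let $g$ be a scalar product on $V$ and $\Delta\cong\R^8$ its spin module. The positive forms which induce $g$ are parametrized by $\mathbb{P}(\Delta)$. A unit spinor $s$ corresponds to the form $\psi_s$ with
\[
\psi_s(X_1,X_2,X_3,X_4)=-\langle X_1X_2X_3X_4\,s,s\rangle
\]
for orthonormal $X_i$. The stabilizer of $s$ in $\mathrm{Spin}(7)$ projects isomorphically to the group $G_2$ of $\psi_s$, and $\Delta=\R s\oplus Vs$.
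\end{enumerate}

Now let $K\subseteq SO(V,g)$ be a compact group and $\fm\subseteq V$ a $K$-invariant subspace. Let $P$ be a connected component of the fixed set $\cP^K$. It is an open cone in $(\Lambda^4V^\ast)^K$. We write $P_g$ for the set of its elements which induce $g$. Let $\cB$ be the convex set of all $K$-equivariant endomorphisms of $V=\fm\oplus\fm^\perp$ which preserve $\fm$ and whose two diagonal blocks are symmetric and positive definite. We call a four-form on $\fm$ \textit{nondegenerate} if $\dim\fm=5$ and it is nonzero, or if $\dim\fm=6$ and its Hodge dual is a nondegenerate two-form.

\begin{Le}\label{LinLe}
\begin{enumerate}
\item The map $\cB\times P_g\to P$, $(b,\psi)\mapsto b^\ast\psi$, is a homeomorphism.
\item $K$ has a lift to $\mathrm{Spin}(7)$ for which $P_g=\mathbb{P}(\Delta^K)$. If $K$ has no nontrivial homomorphism to $\{\pm1\}$, then $P=\cP^K$.
\item If $\dim\fm\in\{5,6\}$, restriction to $\fm$ is a fibre bundle $P\to\Sigma$, where $\Sigma$ is a connected component of the set of $K$-invariant nondegenerate four-forms on $\fm$.
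\end{enumerate}
\end{Le}

\begin{proof}
(1) Every scalar product is $b^\ast g$ for exactly one $b$ which preserves $\fm$ and has positive definite symmetric diagonal blocks, and $b$ depends continuously on it. By uniqueness, $b$ commutes with $K$ if the scalar product is invariant. This proves the analogous statement for $\cP^K$, and we pass to components.

(2) Choose $\psi_s\in P_g$ and lift $K$ to the stabilizer of $s$. The components of $\mathbb{P}(\Delta)^K$ are the projective spaces of the subspaces on which $K$ acts by a given character $K\to\{\pm1\}$. The trivial character yields $P_g$. The last claim follows from this and (1).

(3) The restrictions are nondegenerate by (F2). A nondegenerate form $\sigma$ has an open $GL(\fm)$-orbit, so the infinitesimal action $\mathfrak{gl}(\fm)\to\Lambda^4\fm^\ast$ at $\sigma$ is onto. If $\sigma$ is invariant, this map remains onto after taking $K$-invariants. Hence the identity component of the centralizer of $K$ in $GL(\fm)$ has open orbits in $\Sigma$, and so it acts transitively. It also acts on $P$, and an equivariant map to a homogeneous space is a fibre bundle.
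\end{proof}

\section{Invariant $G_2$-structures}\label{InvSec}

From now on $G$ and $M$ are as in Theorem \ref{Main}. Since $M$ is connected, every isotropy group acts faithfully on the tangent space. Once an invariant orientation is fixed, (F1) allows us to identify invariant $G_2$-structures with invariant positive four-forms. We use the basic theory of compact transformation groups \cite{Bredon} without further comment.

For $p\in M$ let $k(p)$ be the dimension of the space of $G_p$-fixed vectors in the normal space of the orbit. We put
\[
M_j:=\{p\in M: k(p)\le j\},\qquad S_j:=M_j\setminus M_{j-1},\qquad B_j:=S_j/G .
\]
Thus $M_{-1}=\emptyset$ and $M_7=M$. If $k(p)=j$ and $K=G_p$, the orbit of $p$ has a neighborhood
\begin{equation}\label{Slice}
G\times_K(\R^j\oplus N),
\end{equation}
where $K$ acts trivially on $\R^j$ and $N^K=0$. At a point $[h,(x,y)]$ with $y\neq0$, the invariant functions $x_1,\ldots,x_j,|y|^2$ have independent differentials, so $k>j$ there. It follows that $M_j$ is closed and that $S_j$ is given in (\ref{Slice}) by $G/K\times\R^j$. Hence $S_j$ is a closed submanifold of $M\setminus M_{j-1}$, possibly with components of different dimensions, and $B_j$ is a manifold of dimension $j$.

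For an equivariant vector bundle $\mathcal{E}$ over $M$, the invariant sections over $S_j$ are the sections of a vector bundle over $B_j$ with fibres $\mathcal{E}_p^{G_p}$. If such a section vanishes near $M_{j-1}$, it extends to an invariant section over $M$ which vanishes near $M_{j-1}$: one extends, cuts off, and averages.

\begin{proof}[Proof of Theorem \ref{Main}.\ref{SpinPart}]
An invariant $G_2$-structure is a $G$-equivariant principal $G_2$-bundle of frames. By (F4), it induces an equivariant spin structure with an invariant unit spinor field.

Conversely, suppose that every $G_p$ fixes a nonzero spinor. By (F4), the space of $G_p$-fixed spinors then has dimension $1+\dim(T_pM)^{G_p}>k(p)$. Let $s$ be an invariant spinor field without zeros on $M_{j-1}$. Its restriction to $S_j$ is a section of a vector bundle over $B_j$ whose rank exceeds $\dim B_j$. By general position we can remove its zeros by a perturbation which vanishes near $M_{j-1}$, and we extend this perturbation to $M$. Starting with $s=0$ and $j=0$, we obtain an invariant spinor field without zeros, and hence an invariant $G_2$-structure.
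\end{proof}

\section{Reduction to the orbits}\label{AdaptSec}

We fix a class $a\in H^4(M)^G$ and an invariant closed form $\alpha$ which represents it.

\begin{Def}
An invariant four-form $\psi$ is \textit{adapted} on an invariant set $D\subseteq M$ if the pull-back of $\psi-\alpha$ to each orbit in $D$ is exact.
\end{Def}

Our goal in this section is to make a positive form closed, provided that it is adapted everywhere.

\begin{Le}\label{PatchLe}
Let $\psi$ be an invariant positive form which is adapted on a closed invariant set $D$. Then $\psi$ is $G$-homotopic to a form
\[
\psi'=\chi_0\psi+\sum_{i\geq1}\chi_i(\alpha+d\beta_i).
\]
Here the $\beta_i$ are invariant three-forms, and $(\chi_i)_{i\ge0}$ is a locally finite invariant partition of unity such that $\chi_0$ vanishes near $D$ and the other $\chi_i$ have compact support. In particular $\psi'$ is adapted on a neighborhood of $D$.
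\end{Le}

\begin{proof}
Let $O\subseteq D$ be an orbit. Choose a three-form $\beta$ on $M$ such that $\eta:=\psi-\alpha-d\beta$ pulls back to zero on $O$. In local coordinates in which $O=\{y=0\}$, we have $\eta=\sum dy_l\wedge\eta_l=d(\sum y_l\eta_l)$ at the points of $O$. These local primitives vanish at the points of $O$, so they can be patched by a partition of unity. After adding $\beta$ and averaging, we obtain an invariant $\beta_O$ with $\alpha+d\beta_O=\psi$ at every point of $O$. On a relatively compact invariant neighborhood $U_O$ of $O$ we have $|\alpha+d\beta_O-\psi|_\psi<\varepsilon$.

We take the partition of unity subordinate to $M\setminus D$ and the sets $U_O$. Then $|\psi'-\psi|_\psi<\varepsilon$, so the segment from $\psi$ to $\psi'$ consists of positive forms. The last claim holds because the $\chi_i$ are constant on the orbits.
\end{proof}

\begin{Le}\label{CorrLe}
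Let $\psi$ be an invariant positive form, $\gamma$ an invariant three-form, and $f$ an invariant function with compact support. There is an invariant three-form $\beta$, supported in $\operatorname{supp}f$, such that
\[
\psi+df\wedge\gamma+d\beta
\]
is positive and is $G$-homotopic to $\psi$ by a homotopy which is constant outside $\operatorname{supp}f$.
\end{Le}

\begin{proof}
On $U:=\{df\neq0\}$ we put $\xi:=df/|df|_\psi$ and decompose $\psi$ as in (F2). The forms $\kappa$ and $\Omega$ are $G$-invariant. For $z\in\C\setminus\{0\}$ let
\[
\psi^z:=\tfrac12\kappa^2+\xi\wedge\re(z\Omega).
\]
This is the pull-back of $\psi$ by the map which multiplies $(\ker\xi)^\perp$ by $|z|$ and $\ker\xi\cong\C^3$ by a cube root of $z/|z|$. Hence $\psi^z$ is positive, its metric depends only on $|z|$, and
\begin{equation}\label{Stretch}
|df\wedge\gamma|_{\psi^z}=|z|^{-1}\,|df\wedge\gamma|_\psi .
\end{equation}

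We need loops with mean value $1$ and large modulus. Consider the Bessel function $J_0(t)=\frac1{2\pi}\int_0^{2\pi}e^{it\sin\theta}d\theta$, and let $j_0$ be its first positive zero. For $0\le t<j_0$ we have $0<J_0(t)\le1$, and we put
\[
z(t,\theta):=\frac{e^{it\sin\theta}}{J_0(t)},\qquad w(t,\theta):=\int_0^\theta\bigl(z(t,\vartheta)-1\bigr)\,d\vartheta .
\]
The function $w$ is periodic in $\theta$, and $w(0,\theta)=0$.

The set on which $|df\wedge\gamma|_\psi\geq\varepsilon/2$ is a compact subset of $U$. Therefore there is an invariant function $\tau:M\to[0,j_0)$ with compact support in $U$ such that
\begin{equation}\label{Small}
J_0(\tau)\,|df\wedge\gamma|_\psi\le\varepsilon/2\quad\text{on } M.
\end{equation}
For $n\in\mathbb{N}$ we define
\[
\beta:=\frac{1}{n\,|df|_\psi}\re\bigl(w(\tau,nf)\,\Omega\bigr)
\]
on $U$ and extend it by zero. With the convention $\psi^1=\psi$ outside $U$, we obtain
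\[
\psi+df\wedge\gamma+d\beta=\psi^{z(\tau,nf)}+df\wedge\gamma+R_n ,
\]
where $R_n$ is supported in $\operatorname{supp}\tau$ and is uniformly $O(1/n)$. The metric of $\psi^{z(\tau,nf)}$ does not depend on $n$. By (\ref{Stretch}) and (\ref{Small}), the norm of $df\wedge\gamma+R_n$ in this metric is less than $\varepsilon$ for large $n$. The required homotopy is the path $\psi^{z(t\tau,nf)}$, $0\le t\le1$, followed by a straight segment.
\end{proof}

\begin{Pro}\label{AdaptPro}
An invariant positive form which is adapted on $M$ is $G$-homotopic to a closed one in the class $a$.
\end{Pro}

\begin{proof}
By Lemma \ref{PatchLe} we may assume that the form is $\alpha+\sum_{i\ge1}\chi_i\,d\beta_i$. For $i=1,2,\ldots$ we apply Lemma \ref{CorrLe} to the current form, with $f=\chi_i$ and $\gamma=\beta_i$. The $i$-th step replaces the summand $\chi_i\,d\beta_i$ by $d(\chi_i\beta_i+\beta_i')$, where $\beta'_i$ is supported in $\operatorname{supp}\chi_i$. Since the supports are locally finite, the homotopies can be concatenated to a smooth one. It ends at the positive form $\alpha+d\sum_i(\chi_i\beta_i+\beta'_i)$.
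\end{proof}

\section{The conditions on a single orbit}\label{OrbitSec}

Let $\omega$ be an invariant $G_2$-structure. We fix $p\in M$ and write $K=G_p$, $O=G/K$, $V=T_pM$, and $k=k(p)$. Let $P=P_p$ be the component of $\cP^K$ which contains $\ast\omega_p$. Let $Q=Q_p$ be the set of those $\psi\in P$ for which the invariant form on $O$ defined by $\psi|_{T_pO}$ is closed and represents $a|_O$. Thus $Q\neq\emptyset$ if and only if $a|_O\in C(O)$.

We choose an $\mathrm{Ad}(G)$-invariant scalar product on $\fg$, identify $T_pO$ with $\fm:=\fk^\perp$, and extend the scalar product of $\fm$ to a $K$-invariant one $g$ on $V$. We use $g$ to identify vectors with one-forms, and two-forms with skew-symmetric endomorphisms. The center of $\fg$ is denoted by $\fz$. The next lemma holds for any closed subgroup $K$ of $G$.

\begin{Le}\label{FormLe}
\begin{enumerate}
\item Invariant forms of degree $\dim O-1$ on $O$ are closed.
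\item If $K$ preserves an orientation of $\fm$, an invariant form is exact if and only if its Hodge dual is orthogonal to all closed invariant forms.
\item The space of closed invariant one-forms is $(\fz\cap\fm)^K$, and the space of closed invariant two-forms is
\[
\cZ=\{\ad X|_\fm: X\in\fg^K\}+\bigl(\Lambda^2(\fz\cap\fm)\bigr)^K .
\]
\end{enumerate}
\end{Le}

\begin{proof}
A nonzero invariant form of top degree is a volume form and hence is not exact. This gives (1). By (1), $d$ is up to sign its own transpose for the wedge pairing of invariant forms. Since exact invariant forms have invariant primitives, (2) follows.

A one-form is closed if and only if it annihilates $[\fg,\fg]$. A two-cocycle of $\fg$ can be written uniquely as $\ad X+\zeta$ with $X\in[\fg,\fg]$ and $\zeta\in\Lambda^2\fz$. It is $K$-invariant if and only if $X$ and $\zeta$ are. In that case $\ad X$ vanishes on $\fk$, so the cocycle descends to $O$ if and only if $\zeta\in\Lambda^2(\fz\cap\fm)$.
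\end{proof}

Suppose that $\dim O=4$ and that $K$ preserves an orientation of $\fm$. For an oriented orthonormal basis of $\fm$, let $\Delta_\pm$ be the $(\pm1)$-eigenspaces of $-e_1e_2e_3e_4$. They are $K$-invariant, they are preserved by vectors normal to $\fm$, and they are interchanged by nonzero vectors in $\fm$. By Lemma \ref{LinLe}, the elements of $P$ are the forms $b^\ast\psi_s$, where $b\in\cB$ and $s=s_++s_-$ is a unit spinor in $\Delta^K_+\oplus\Delta^K_-$. By (F4),
\begin{equation}\label{FourEq}
(b^\ast\psi_s)|_\fm=\det(b|_\fm)\,\bigl(|s_+|^2-|s_-|^2\bigr)\,\vol .
\end{equation}
For $0\neq s\in\Delta^K_\pm$, the map $X\mapsto Xs$ is a $K$-isomorphism $\fm\to\Delta_\mp$. So $\Delta^K_+$ and $\Delta^K_-$ are both nonzero if and only if $\fm^K\neq0$. This proves:

\begin{Le}\label{FourLe}
Let $\dim O=4$ and let $K$ preserve an orientation of $\fm$. If $\fm^K\neq0$, every four-form on $\fm$ is the restriction of an element of $P$. If $\fm^K=0$, then $\fm$ is coassociative for all elements of $P$, and their restrictions fill an open half-line.
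\end{Le}

Recall that a pair $(P,Q)$ is \textit{$k$-connected} if every map $(D^l,S^{l-1})\to(P,Q)$ with $0\le l\le k$ is homotopic relative to $S^{l-1}$ to a map into $Q$. This holds if $P$ is $k$-connected and $Q$ is $(k-1)$-connected. A pair is $k$-connected if and only if its preimage in a fibre bundle with nonempty fibre is. The following proposition is the reason why no obstruction involves more than one orbit.

\begin{Pro}\label{KeyPro}
If $Q$ is not empty, the pair $(P,Q)$ is $k$-connected.
\end{Pro}

\begin{proof}
Since $P$ is path connected, we may assume that $k\geq1$, and hence $\dim O\le6$. If $O$ has no nonzero invariant four-form, then $Q=P$. Three cases remain.

\underline{$\dim O=4$, and $K$ preserves an orientation of $\fm$:} Write $\alpha|_\fm=c\,\vol$. Let $Q_g\subseteq P_g$ be the set on which $|s_+|^2-|s_-|^2$ has the same sign as $c$, where zero counts as a sign. By (\ref{FourEq}) and rescaling, $Q$ is a deformation retract of $\cB\times Q_g$. So it suffices to consider $(P_g,Q_g)$. If one of the spaces $\Delta^K_\pm$ is zero, then $Q_g=P_g$, because $Q_g$ is not empty.

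Otherwise both spaces have dimension at least $k+1$. Indeed, along with a unit spinor $s$ they contain the orthonormal spinors $s,\nu_1s,\ldots,\nu_ks$, where the $\nu_i$ are orthonormal $K$-fixed normal vectors. The unit sphere $S(\Delta^K)$, which covers $P_g$, is therefore $k$-connected. The preimage of $Q_g$ is homotopy equivalent to $S(\Delta_+^K)$, $S(\Delta_-^K)$, or their product, and is $(k-1)$-connected.

\underline{$\dim O=5$:} Let $F:=(\Lambda^4\fm^\ast)^K$ and let $E\subseteq F$ be the subspace of exact forms. By Lemma \ref{LinLe}.3 we have to consider the pair $(\Sigma,\Sigma\cap\cA)$, where $\Sigma$ is a component of $F\setminus\{0\}$ and $\cA:=\alpha|_\fm+E$. Let $H$ be the kernel of the action of $K$ on the normal plane. If $H$ is nontrivial, then $\dim\fm^H=1$ by (F3). Hence $\dim F=1$, and both $\Sigma$ and $\Sigma\cap\cA$ are convex.

If $H$ is trivial, $K$ has order at most two, since $k\ge 1$. Then $\fm=\fg$ is $\R^5$ or $\su(2)\oplus\R^2$, and $X\hook\vol$ is exact if and only if $X\in[\fg,\fg]$. If $k=2$, then $K$ is trivial, $\dim F=5$, and $\dim E\in\{0,3\}$. If $k=1$, then $K$ is generated by an involution which acts on the normal plane as a reflection. By (F3), its $(-1)$-eigenspace in $\fg$ has dimension three, and this eigenspace corresponds to $F$. Since the automorphisms of $\su(2)$ are rotations, $\dim E\in\{0,2\}$.

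In both situations $\dim F\geq k+2$ and $\dim E\in\{0,k+1\}$. Thus $\Sigma=F\setminus\{0\}$ is $k$-connected, and the nonempty set $\cA\setminus\{0\}$ is contractible or homotopy equivalent to $S^k$.

\underline{$\dim O=6$:} Here $k=1$, and $K$ fixes a unit normal vector. An element of $P_g$ induces a $K$-invariant $SU(3)$-structure $(\kappa,\Omega)$ on $\fm$. We replace four-forms on $\fm$ by their Hodge duals. Then $\Sigma$ becomes the component of $\kappa$ in the set of invariant nondegenerate two-forms. By Lemma \ref{FormLe}, $Q$ is the preimage of $\Sigma\cap\cA$, where $\cA$ is a translate of the orthogonal complement of $\cZ$ in $(\Lambda^2\fm)^K$. We show that $\Sigma$ is simply connected and that $\Sigma\cap\cA$ is path connected. By (F3), $\dim\fm^K$ is $0$, $2$, or $6$.

(a) Let $\fm^K=0$. The real forms of type $(2,0)+(0,2)$ form an $SU(3)$-module isomorphic to $\fm$, so all invariant two-forms are of type $(1,1)$. Hence $\Sigma$ is the cone of positive definite invariant $(1,1)$-forms, and both sets are convex.

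(b) Let $\fa:=\fm^K$ have dimension two. By (F3) we have $\fm=\fa\oplus W$ and
\[
(\Lambda^2\fm)^K=\Lambda^2\fa\oplus\Lambda^2_+W\oplus(\Lambda^2_-W)^K .
\]
In corresponding coordinates $(x,u,v)$, the Pfaffian is a nonzero multiple of $x(|u|^2-|v|^2)$. The form $\kappa$ has $v=0$, and we may assume that it has $x>0$. Thus
\[
\Sigma=\{x>0\}\times\{|u|>|v|\},
\]
which is homotopy equivalent to $S^2$.

The compact Lie algebra $\fg^K=\fk^K\oplus\fa$ has the central subalgebra $\fk^K$ of codimension two, so it is abelian. Therefore $\ad\fg^K$ annihilates $\fa$ and preserves $W$. We conclude that
\begin{equation}\label{ZW}
\cZ=\Lambda^2(\fz\cap\fa)\oplus\cZ_W,\qquad \cZ_W:=\ad\fg^K|_W+\bigl(\Lambda^2(\fz\cap W)\bigr)^K .
\end{equation}
Accordingly $\cA=\cA_\fa\times\cA_W$, and we have to show that $\cA_W\cap\{|u|>|v|\}$ is path connected.

If $W\subseteq\fz$, then $\cA_W$ is a point. The space $\fz\cap W$ cannot have dimension three. Its orthogonal complement in $W$ would be a line which is preserved, and hence annihilated, by $\ad(\fk\oplus\fa)$, and this line would be central as well. If $\dim(\fz\cap W)\le2$, then $\cZ_W$ is an abelian subalgebra of $\mathfrak{so}(W)$. Its projection to $\Lambda^2_+W\cong\su(2)$ has dimension at most one. So $\cA_W$ is invariant under translation by a plane $L\subseteq\Lambda^2_+W$. Our set then has the form
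\[
\{(u',y)\in L\times(\cA_W\cap L^\perp): |u'|^2>q(y)\}
\]
with a continuous function $q$. It is path connected because $\dim L=2$.

(c) Let $\fm^K=\fm$, so that $K$ is trivial and $\fm=\fg$. Then $\Sigma$ consists of all two-forms with positive Pfaffian and is homotopy equivalent to $SO(6)/U(3)=\CP^3$. If $\fg$ is abelian, $\cA$ is a point. Otherwise $\fg=\fg'\oplus\fg''$ with $\fg'=\su(2)$ and $\fg''\in\{\su(2),\R^3\}$, and $\cZ=\Lambda^2\fg'\oplus\Lambda^2\fg''$. The elements of $\Lambda^2\fg'$ are exact and $\alpha$ is closed, so $\cA$ is orthogonal to $\Lambda^2\fg'$. Hence $\cA=\eta_0+\fg'\otimes\fg''$ with $\eta_0\in\Lambda^2\fg''$. In suitable bases, the Pfaffian of $\eta_0+A$ is $\det A$ for $A\in\fg'\otimes\fg''$. Thus $\Sigma\cap\cA\cong GL_+(3,\R)$, which is path connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}.\ref{ClassPart}]
A $G$-homotopy does not change the components $P_p$, so the condition is necessary. Conversely, assume that all $Q_p$ are nonempty. We show by induction on $j$ that $\ast\omega$ is $G$-homotopic to a form which is adapted on a neighborhood of $M_j$. For $j=7$ we can then apply Proposition \ref{AdaptPro}.

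Let $\psi$ be adapted on an invariant open neighborhood $U$ of $M_{j-1}$. The sets $P_p$ and $Q_p$ with $p\in S_j$ form a locally trivial pair of bundles over $B_j$. Indeed, the translations of $\R^j$ in (\ref{Slice}) are equivariant and identify the restrictions of $a$ to the orbits $G/K\times\{x\}$. The first bundle is open in a vector bundle, and the second is open in an affine subbundle.

Choose a closed invariant neighborhood $U'\subseteq U$ of $M_{j-1}$. A sufficiently fine triangulation of $B_j$ has a subcomplex which lies in $(U\cap S_j)/G$ and is a neighborhood of $(U'\cap S_j)/G$. Since $\dim B_j=j$, Proposition \ref{KeyPro} allows us to deform $\psi|_{S_j}$ into a section of the second bundle, skeleton by skeleton and relative to this subcomplex. By smooth approximation we obtain a smooth homotopy $\psi_t$ along $S_j$ which is constant on $U'\cap S_j$ and satisfies $(\psi_1)_p\in Q_p$.

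By (F1), there is a unique endomorphism field $A_t$ of $TM|_{S_j}$ which is orthogonal to the stabilizer algebra of $\psi_t$ and satisfies $\partial_t\psi_t=A_t\cdot\psi_t$. It is invariant and vanishes on $U'\cap S_j$. We extend it to an invariant field on $M$ which vanishes near $M_{j-1}$, and solve the same linear ordinary differential equation on $M$ with initial value $\psi$. This gives a $G$-homotopy to a form which is adapted on $M_j$. Lemma \ref{PatchLe} completes the induction.
\end{proof}

\section{The connected case}\label{ConnSec}

In this section $G$ is connected, so it acts trivially on $\fz$ and on cohomology. We keep the notation of Section \ref{OrbitSec}, and denote by $H$ the kernel of the action of $K$ on the normal space of $O$.

\begin{Le}\label{RankLe}
If $H$ has finite index in $K$ and $\dim V^H=3$, then $\fm^H\not\subseteq\fz$.
\end{Le}

\begin{proof}
By (F3) we have $\fg=\fk\oplus\fm^H\oplus W$ and $\fk=\fh\subseteq\su(2)$. An element $h\neq1$ of $H$ fixes no nonzero vector of $W$. The Lie algebra of a maximal torus through $h$ therefore lies in $\fk\oplus\fm^H$. If $\fm^H$ were central, $\fk\oplus W$ would be a compact Lie algebra of rank at most one and dimension at least four. No such algebra exists.
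\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}.\ref{TablePart}]
The set $C(O)$ is the image of an open cone under a linear surjection onto $H^4(O)$. Hence $C(O)=H^4(O)$ as soon as $0\in C(O)$. For $\dim O\le4$ the claim is trivial or follows from Lemma \ref{FourLe}.

\underline{$\dim O=5$:} Let $E\subseteq F$ be as in the proof of Proposition \ref{KeyPro}. All elements of $F$ are closed, and $C(O)$ is the image in $F/E$ of a component $\Sigma$ of $F\setminus\{0\}$. If $E\neq0$, then $\Sigma$ meets $E$ and $0\in C(O)$. If $E=0$, then $C(O)$ is as in the table.

For orientable $O$, Lemma \ref{FormLe} shows that $E=0$ if and only if all invariant one-forms are closed, that is, $\fm^K\subseteq\fz$. If $O$ is not orientable, take $0\neq X\hook\vol\in F$. Some element of $K$ maps $X$ to $-X$, so $X\perp\fz$. By Lemma \ref{FormLe}, $X\hook\vol$ is exact on the orientation cover and thus on $O$. Hence $E\neq0$.

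\underline{$\dim O=6$:} If $G$ is abelian, $K$ acts trivially on $\fm$ and is trivial by (F3). Then $G=T^6$, and $C(O)=\Sigma$ is the set of squares of nondegenerate two-forms. Let $G$ be nonabelian. It suffices to find an element of $P$ whose restriction becomes exact on the covering $G/H$ of $O$. We apply the cases (a)--(c) above to $G/H$, and now let $\cZ$ refer to this space. For $\psi\in P_g$ the restriction is exact if and only if $\kappa\perp\cZ$.

If $\fm^H=0$, then $\cZ\subseteq\ad\fh|_\fm\subseteq\su(3)$, which is orthogonal to $\kappa$.

If $H$ is trivial, $K$ acts on $\fm=\fg$ with determinant one and is trivial, too. The computation in (c), with $\eta_0=0$, shows that $\Sigma$ contains the dual of an exact form.

If $\dim\fm^H=2$, we have $\fz\cap W=0$, and $\fa\not\subseteq\fz$ by Lemma \ref{RankLe}. By (\ref{ZW}), $\cZ=\cZ_W$, and this space projects into a line $\ell\subseteq\Lambda^2_+W$. Take $\psi\in P_g$ and write $\kappa=(x,u,0)$. Under $V^H\cong\Lambda^2_+W$, the form $u$ corresponds to the unit normal of $O$. If $K\neq H$, the generator of $K/H$ acts on $\Lambda^2_+W$ as a rotation which maps $u$ to $-u$. So in any case there is a nonzero $K$-fixed $w\in\Lambda^2_+W$ which is orthogonal to $u$. The group $\exp(\R w)\subseteq SO(W)\subseteq SO(V)$ commutes with $K$ and hence preserves $P_g$. It rotates $u$ into $-u$. At some time $u$ is orthogonal to $\ell$, and then $\kappa\perp\cZ$.
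\end{proof}

\section{Existence of invariant cosymplectic $G_2$-structures}\label{ExSec}

We begin with transitive actions. The following argument is a variational form of the relation between cosymplectic $G_2$-structures and eigenspinors of a torsion form, see Friedrich and Ivanov \cite{FI}.

\begin{Le}\label{HomLe}
If $G$ is transitive, but not necessarily connected, every invariant $G_2$-structure is $G$-homotopic to a cosymplectic one.
\end{Le}

\begin{proof}
The formula $\Theta(X,Y,Z):=g([X,Y]_\fm,Z)$ defines an invariant three-form. Let $\psi$ maximize $(\Theta\wedge\psi)/\vol$ on the compact set $P_g$. If $\eta=g(A\,\cdot,\cdot)$ is an invariant two-form, then $e^{tA}$ preserves $P_g$ and $d\eta=\frac{d}{dt}\big|_{0}(e^{tA})^\ast\Theta$. By Lemma \ref{FormLe}.1 and $\det e^{tA}=1$,
\[
\eta\wedge d\psi=-d\eta\wedge\psi=\Theta\wedge\tfrac{d}{dt}\big|_{0}(e^{tA})^\ast\psi=0 .
\]
Taking $\eta=\ast d\psi$ gives $d\psi=0$.
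\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}.\ref{ConnPart}]
By Lemma \ref{HomLe} we may assume that $G$ is not transitive. We call the orbits in the table \textit{restrictive}. By parts (\ref{ClassPart}) and (\ref{TablePart}), we have to find $a\in H^4(M)$ with $a|_O\in C(O)$ for all restrictive orbits. If there are none, we take $a=0$.

\underline{$G$ is a torus:} An isotropy group acts trivially on the tangent space of its orbit. So there is no restrictive orbit of dimension four, and by (F3) we may assume that $G$ is $T^5$ or $T^6$. The action is free. Indeed, a nontrivial isotropy group would belong to an orbit of dimension at most three. Its identity component would then be a maximal torus of $G_2$, which fixes only a line, although the orbit would have dimension at least three.

If $G=T^6$, the principal bundle $M\to M/G$ is trivial, and every class on an orbit extends to $M$. If $G=T^5$, the base is a connected surface and has $b_2\le1$. Hence there are closed invariant one-forms $\theta^1,\ldots,\theta^4$ which are independent on the orbits. The class $a=[\theta^1\wedge\ldots\wedge\theta^4]$ restricts to an element of $C(O)=H^4(O)\setminus\{0\}$.

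\underline{$G$ is nonabelian and no restrictive orbit has dimension four:} Let $O$ be restrictive. It is orientable of dimension five, and $0\neq\fm^K\subseteq\fz$. The group $K/H$ is a subgroup of $SO(2)$. Suppose that it is finite. If $H$ is trivial, $K$ is cyclic and lies in a maximal torus. The Lie algebra of this torus is contained in $\fg^K=\fm^K\subseteq\fz$, so $G$ is abelian. If $H$ is nontrivial, $\fm^H$ is a line and equals $\fm^K$, which contradicts Lemma \ref{RankLe}.

Thus $K/H=SO(2)$. The action has cohomogeneity one, and $O$ is one of at most two nonprincipal orbits. We construct a nonzero class on $O$ whose pull-back to the normal circle bundle $G/H$ vanishes.

Let $X$ span the orthogonal complement of $\fh$ in $\fk$. Then $X\in\fg^K$, and $\eta:=\ad X|_\fm$ is a closed invariant two-form on $O$. It is nonzero by (F3). On $G/H$ it is, up to sign, the differential of the invariant one-form $X^\flat$. Since the invariant one-form $d^\ast\eta$ is closed, it vanishes, and $\eta$ is harmonic. Let $Y\in\fm^K\subseteq\fz$ be a unit vector. It defines a Killing field on $O$ with $dY^\flat=0$, which is therefore parallel. Consequently $\eta':=\ast(Y^\flat\wedge\eta)$ is harmonic. From $Y\hook\eta=0$ we obtain $Y^\flat\wedge\eta\wedge\eta'=|\eta|^2\,\vol\neq0$. Hence $\eta\wedge\eta'$ is a nonzero element of $F=H^4(O)$, and it is exact on $G/H$.

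One of the classes $\pm[\eta\wedge\eta']$ lies in $C(O)$. By the Mayer--Vietoris sequence it extends to a class $a_O$ on $M$ which vanishes on $M\setminus O$. We let $a$ be the sum of the $a_O$.

\underline{There is a restrictive orbit of dimension four:} By (F3), $G$ acts effectively on this orbit. Since the orbit has no invariant vector field, $\fz=0$. Thus all restrictive orbits $O$ have dimension four and finite fundamental group. The compact simply connected homogeneous four-manifolds are $S^4$, $S^2\times S^2$, and $\CP^2$, and the only compact connected group which acts effectively and transitively on $\CP^2$ is $PSU(3)$, see \cite{Ishi}.

We orient each restrictive $O$ by $\ast\omega$, so that we need $a[O]>0$. By Lemma \ref{FourLe} and (F3), the normal bundle of $O$ is $\Lambda^2_+O$. With the signature theorem and $p_1(\Lambda^2_+O)=p_1(O)+2e(O)$, we find
\[
p_1(M)[O]=6\operatorname{sign}(O)+2\chi(O).
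\]
This is positive unless $O$ is a projective plane of signature $-1$. If there is no such orbit, we take $a=p_1(M)$.

Otherwise $G=PSU(3)$, and we regard the action as one of $SU(3)$. Let $O_-=SU(3)/K_-$ be an orbit of signature $-1$. The group $K_-\cong U(2)$ acts on the normal space as on the primitive $(1,1)$-forms, that is, by its adjoint action on $\su(2)$. So the action has cohomogeneity one, and the principal isotropy group is a maximal torus $T$. If $M$ is not compact, it retracts onto $O_-$, which is the only restrictive orbit, and we are done.

If $M$ is compact, it is determined by a group diagram $T\subseteq K_\pm\subseteq SU(3)$ in which $K_+/T$ is a sphere. Let $U_1=K_-$, $U_2$, $U_3$ be the three subgroups of type $U(2)$ which contain $T$. For some $i$, the group $K_+$ is either $U_i$ or the normalizer of $T$ in $U_i$.

If $i=1$, then $K_+\subseteq K_-$ and there is an equivariant retraction $M\to O_-$. We let $a$ be the pull-back of the orientation class. A second restrictive orbit $O_+$ exists only if $K_+=K_-$. Its normal representation is irreducible, whereas for signature $+1$ the bundle $\Lambda^2_+$ contains the invariant K\"ahler form. Thus $O_+$ also has signature $-1$, the diffeomorphism $O_+\to O_-$ preserves the orientation, and $a[O_+]>0$.

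The cases $i=2$ and $i=3$ are interchanged by the Weyl group of $K_-$. Two diagrams remain. They are those of the unit sphere $S^7\subseteq\su(3)$ and of its quotient $\RP^7$.

\underline{The two exceptions:} Both spaces have $H^4=0$ and contain an orbit $\CP^2$, which is restrictive for every invariant $G_2$-structure. So they carry no invariant cosymplectic one.

It remains to see that they carry an invariant $G_2$-structure. The weights of $SU(3)$ on a half-spin module of the Euclidean space $\su(3)$ are $\frac12(\pm\lambda_1\pm\lambda_2\pm(\lambda_1+\lambda_2))$, where $\lambda_1$ and $\lambda_2$ are the simple roots. These are the weights of the adjoint representation. Let $\iota$ be an equivariant isometry from $\su(3)$ onto this module, which is a spin module for each tangent space $x^\perp$ of $S^7$. By (F4), the formula
\[
\psi_x(X_1,X_2,X_3,X_4):=-\langle X_1X_2X_3X_4\,\iota(x),\iota(x)\rangle
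\]
for orthonormal $X_i\in x^\perp$ defines an invariant positive form on $S^7$. The antipodal map preserves this form and the orientation, so the $G_2$-structure descends to $\RP^7$.
\end{proof}

We turn to Theorem \ref{Main}.\ref{DiscPart}. Cohomogeneity zero is Lemma \ref{HomLe}. In cohomogeneity at least four, all orbits have dimension at most three, and part (\ref{ClassPart}) applies to every invariant class. The following two examples complete the proof.

\begin{Ex}[Cohomogeneity one]
Let $(A,B)\in S(O(4)\times O(2))$ act on $\CP^3\times S^1$ by sending $([z],y)$ to $([Az],By)$ if $\det A=1$, and to $([A\bar z],By)$ if $\det A=-1$. We divide the group by the kernel $\{(\pm1,1)\}$. The curve $([\cos t:i\sin t:0:0],1)$, $0\le t\le\pi/4$, meets every orbit exactly once. We identify the tangent spaces along it by parallel transport.

At $t=0$ the orbit is $\RP^3\times S^1$ and the isotropy group is $K_-=O(3)$. It acts on the tangent space of the orbit as $W=\R^3\oplus\det$, and on the normal space as $\R^3\otimes\det\cong\Lambda^2_+W$. So it lies in $SO(4)\subseteq G_2$. By Lemma \ref{FourLe}, every invariant positive form restricts to a volume form of this orbit. Since the orbit is null-homologous, no such form is closed.

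The principal isotropy group is $H=SO(2)\times\{\pm1\}\subseteq O(3)$. From
\[
\Delta=\R\oplus(\R^3\otimes\det)\oplus\R^3\oplus\det
\]
we see that $\mathbb{P}(\Delta)^H$ has two components, each of which contains a $K_-$-fixed point.

At $t=\pi/4$ the isotropy group is $K_+=(O(2)\times SO(2))/\{\pm1\}$. Its identity component acts on the tangent space of $\CP^3$ with weights $2\theta_1$ and $\theta_1\pm\theta_2$. After we conjugate the complex structure on the first weight space, it lies in $SU(3)$. The other component contains an antilinear involution which acts by $-1$ on the tangent line of $S^1$. Hence $K_+$ fixes the $G_2$-structure $dy\wedge\kappa+\re\Omega$ for a suitable complex volume form $\Omega$.

Consequently there is a path in $\cP^H$ from $\cP^{K_-}$ to $\cP^{K_+}$. It defines a continuous invariant positive form, and approximation and averaging yield a smooth one.
\end{Ex}

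\begin{Ex}[Cohomogeneity two and three]
Let $\zeta=e^{2\pi i/5}$. We embed the ring $\Z[\zeta]$ as a lattice in $\C^2$ by $\zeta\mapsto(\zeta,\zeta^2)$. Then $\Z_5$ acts on the quotient $T^4$ with weights $(1,2)$. Let $R$ be the compact Riemann surface $y^2=x^5-1$ of genus two, with the action $x\mapsto\zeta x$. The fixed points are $(0,\pm i)$, with weight $1$, and $\infty$, with weight $2$. On
\[
M=T^4\times R\times S^1
\]
the groups $G=T^4\rtimes\Z_5$ and $G\times S^1$ act with cohomogeneity three and two.

One of the $16$ spin structures of $R$ is preserved by $\Z_5$, and the action lifts since $5$ is odd. Together with the translation invariant spin structures of the tori, it gives a $(G\times S^1)$-equivariant spin structure on $M$. The nontrivial isotropy groups are isomorphic to $\Z_5$. Over $\infty$ their weights are $(1,2,2)$. Over $(0,\pm i)$ they are $(1,-2,1)$, if we conjugate the second coordinate of $\C^2$. In both cases the group lies in $SU(3)$, so its unique lift to $\mathrm{Spin}(7)$ fixes a spinor. By part (\ref{SpinPart}) there is a $(G\times S^1)$-invariant $G_2$-structure.

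Let $\psi$ be any $G$-invariant positive form. At the above points $\cP^{\Z_5}$ is connected by Lemma \ref{LinLe}.2. By (F2) and Lemma \ref{FourLe}, $\psi$ induces the standard orientation on the orbits $T^4$ over $\infty$, and the opposite one on those over $(0,\pm i)$. As all these tori are homologous, $\psi$ is not closed.
\end{Ex}

We finish with the application to $\mathrm{Spin}(7)$-manifolds.

\begin{Co}
Let $M$ be compact and $G$ connected. If the action preserves a $G_2$-structure and is not one of the two exceptions, then $M\times(-\delta,\delta)$ carries a $G$-invariant parallel $\mathrm{Spin}(7)$-structure for some $\delta>0$.
\end{Co}

\begin{proof}
Every smooth action of a compact Lie group is equivalent to a real analytic one \cite{Illman}. By averaging an analytic metric we obtain an invariant one. Let $\psi$ be an invariant closed positive form. The partial sums of its expansion in eigenforms of the Hodge Laplacian are analytic, closed, and invariant, and they converge uniformly to $\psi$. So we may assume that $\psi$ is analytic.

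For analytic cosymplectic initial data, the equation $\partial_t(\ast\omega_t)=d\omega_t$ has an analytic solution for small $|t|$, and $dt\wedge\omega_t+\ast\omega_t$ is a parallel $\mathrm{Spin}(7)$-structure; see \cite{Hitchin} and \cite[Theorem 7]{Br2}. The equation determines all $t$-derivatives at $t=0$. Hence the analytic solution is unique, and therefore invariant.
\end{proof}

\begin{Rem}
The two examples show that $G$ has to be connected in Theorem \ref{Main}.\ref{ConnPart}. Nor can compactness of $G$ be replaced by properness of the action. Every seven-dimensional Lie group carries a left invariant $G_2$-structure, but some nilpotent groups carry no left invariant cosymplectic one \cite{BFF}.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{Alonso} I. Alonso, \textit{Coclosed $G_2$-structures on $SU(2)^2$-invariant cohomogeneity one manifolds}, arXiv:2209.02761.

\bibitem{BFF} L. Bagaglini, M. Fern\'andez, A. Fino, \textit{Coclosed $G_2$-structures inducing nilsolitons}, Forum Math. 30 (2018), 109--128.

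\bibitem{Bier} E. Bierstone, \textit{Equivariant Gromov theory}, Topology 13 (1974), 327--345.

\bibitem{Bredon} G. E. Bredon, \textit{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{Br} R. L. Bryant, \textit{Metrics with exceptional holonomy}, Ann. of Math. 126 (1987), 525--576.

\bibitem{Br2} R. L. Bryant, \textit{Non-embedding and non-extension results in special holonomy}, in: The many facets of geometry, Oxford University Press, 2010, 346--367.

\bibitem{Cley} R. Cleyton, A. Swann, \textit{Cohomogeneity-one $G_2$-structures}, J. Geom. Phys. 44 (2002), 202--220.

\bibitem{CN} D. Crowley, J. Nordstr\"om, \textit{New invariants of $G_2$-structures}, Geom. Topol. 19 (2015), 2949--2992.

\bibitem{FI} Th. Friedrich, S. Ivanov, \textit{Parallel spinors and connections with skew-symmetric torsion in string theory}, Asian J. Math. 6 (2002), 303--335.

\bibitem{FKMS} Th. Friedrich, I. Kath, A. Moroianu, U. Semmelmann, \textit{On nearly parallel $G_2$-structures}, J. Geom. Phys. 23 (1997), 259--286.

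\bibitem{Gray} A. Gray, \textit{Vector cross products on manifolds}, Trans. Amer. Math. Soc. 141 (1969), 465--504.

\bibitem{Gromov} M. Gromov, \textit{Partial differential relations}, Springer, 1986.

\bibitem{HL} R. Harvey, H. B. Lawson, \textit{Calibrated geometries}, Acta Math. 148 (1982), 47--157.

\bibitem{Hitchin} N. Hitchin, \textit{Stable forms and special metrics}, Contemp. Math. 288 (2001), 70--89.

\bibitem{Illman} S. Illman, \textit{Every proper smooth action of a Lie group is equivalent to a real analytic action: a contribution to Hilbert's fifth problem}, Ann. of Math. Stud. 138 (1995), 189--220.

\bibitem{Ishi} S. Ishihara, \textit{Homogeneous Riemannian spaces of four dimensions}, J. Math. Soc. Japan 7 (1955), 345--370.

\bibitem{Kuiper} N. H. Kuiper, \textit{On $C^1$-isometric imbeddings I}, Indag. Math. 17 (1955), 545--556.

\bibitem{LeMunir} H. V. L\^e, M. Munir, \textit{Classification of compact homogeneous spaces with invariant $G_2$-structures}, Adv. Geom. 12 (2012), 303--328.

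\bibitem{May} L. H. Mayther, \textit{Relative $h$-principles for closed stable forms}, arXiv:2309.08721.

\bibitem{Reid} F. Reidegeld, \textit{Spaces admitting homogeneous $G_2$-structures}, Differential Geom. Appl. 28 (2010), 301--312, arXiv:0901.0652.

\end{thebibliography}

\end{document}
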